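\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BIM}{\mathsf{BIM}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\IS}{\mathsf{I}\Sigma^0_2}
\newcommand{\OMT}{\mathbf{OMT}}
\newcommand{\IMT}{\mathbf{IMT}}
\newcommand{\CGT}{\mathbf{CGT}}
\newcommand{\BCT}{\mathbf{BCT}_{II}}
\newcommand{\PG}{\mathbf{\Pi}^0_1\mathbf{G}}
\newcommand{\RPC}{\overleftarrow{\mathbf{PC}}}

\begin{document}
\title[The Open Mapping Theorem and its strong negation]{The Open Mapping Theorem, its strong negation, and the contraposition of countable choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the reverse-mathematical strength of the \textit{Open Mapping Theorem} for separable Banach spaces, a problem that goes back to Brown and Simpson (1993). The theorem is equivalent to a \textit{contraposition} of an axiom of partial countable choice. This holds over the classical theory $\RCA$ and over the intuitionistic theory $\BIM$. It follows that the theorem is provable neither in $\RCA$ nor in $\WKL$, even for operators on $\ell^2$, and that Church's Thesis implies a \textit{strong negation} of it. Given $\Sigma^0_2$-induction, it is equivalent to the second Baire Category Theorem of Brown and Simpson and to the Atomic Model Theorem. We also prove that the \textit{Inverse Mapping Theorem} and the \textit{Closed Graph Theorem} hold in the model of the computable sets. Over $\RCA$ they are therefore strictly weaker than the Open Mapping Theorem.
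\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
A bounded linear map from one Banach space \textit{onto} another is open. Which axioms does one need to prove this for separable spaces?

The corresponding question has long been answered for the other two basic principles of functional analysis. The Uniform Boundedness Theorem is provable in $\RCA$, and the Hahn--Banach Theorem is equivalent to Weak K\"onig's Lemma, see \cite[Sections II.10 and IV.9]{simpson}.

D.K.~Brown and S.G.~Simpson \cite{brownsimpson} proved the Open Mapping Theorem, $\OMT$, in an extension $\RCA^+$ of $\RCA$. They used a form $\BCT$ of Baire's theorem that $\RCA$ does not prove. M.E.~Mytilinaios and T.A.~Slaman \cite{mytilinaios} later showed that $\BCT$ is weaker than $\RCA^+$. These results give upper bounds only. They leave open whether $\OMT$ itself is provable in $\RCA$, or in $\WKL$; see also \cite{friedmansimpson}. We know of no earlier answer.

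\subsection{Contrapositions of countable choice}
The form of our choice principle comes from W.~Veldman's paper \cite{veldman2013}. He studies statements of the form
$$\forall \gamma\exists n[(n,\gamma(n))\in E]\rightarrow \exists n\forall k[(n,k)\in E].$$
If $E$ is enumerable and the choices are binary, this contraposition of countable choice is equivalent to the Fan Theorem, and a strong negation of it holds when all functions are computable. If the choices are unbounded, it implies the Limited Principle of Omniscience, already for decidable $E$. For these results, see \cite[Section 5]{veldman2013}.

We keep $E$ enumerable and the choices unbounded, and we replace both occurrences of `for some $n$' by `for almost all $n$'. The resulting statement, $\RPC$, turns out to be the exact content of $\OMT$. Roughly, a sequence of choices can be summed to a single vector, and one preimage of that vector then takes care of almost all of the choices. Openness says that, at some level $n$, every possible choice is taken care of.

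\subsection{Our results}
We prove the following.
\begin{enumerate}
\item $\OMT$ is equivalent to $\RPC$, both in $\RCA$ and in $\BIM$ (Theorem \ref{T:main}).
\item There is a computable operator on $\ell^2$ that maps the computable vectors onto the computable vectors and is not open (Theorem \ref{T:neg}).
\item Over $\RCA$, neither of $\OMT$ and Weak K\"onig's Lemma implies the other (Corollary \ref{C:models}).
\item Given $\Sigma^0_2$-induction, $\OMT$ is equivalent to $\BCT$ and to the Atomic Model Theorem (Theorem \ref{T:baire}).
\item Over $\RCA$, the Inverse Mapping Theorem and the Closed Graph Theorem do not imply $\OMT$ (Corollary \ref{C:imt}).
\end{enumerate}
We do not decide whether $\RCA$ proves the two theorems in (5).

\subsection{Related work}
V.~Brattka \cite{brattka} showed that the inverse of a computable bijective operator is computable, though not uniformly so. There, bijectivity refers to all vectors, computable or not. In a model of $\RCA$, the hypothesis of $\OMT$ concerns the vectors of the model only, and our counterexample exploits this.

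Constructive open mapping theorems with additional hypotheses may be found in \cite{bjm}. H.~Ishihara \cite{ishihara94} proved a constructive version of the Inverse Mapping Theorem. In set theory without choice, A.~Fellhauer \cite{fellhauer} relates uniform boundedness to axioms of partial countable choice.

In $\omega$-models, $\RPC$ becomes a relativized form of the \textit{escape property} of \cite{chks}. The connections of that property with genericity and atomic models are due to \cite{chks}, \cite{conidis} and \cite{hss}. What we add is its equivalence to $\OMT$.

\subsection{The contents of the paper}
In Section \ref{S:systems} we fix the formal systems and formulate $\OMT$.

In Section \ref{S:pc} we introduce $\RPC$ and its strong negation.

In Section \ref{S:omt} we prove the main equivalence.

In Section \ref{S:models} we describe the $\omega$-models of $\OMT$.

In Section \ref{S:baire} we recover Baire's theorem from $\OMT$.

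In Section \ref{S:imt} we treat bijective operators, and in Section \ref{S:open} we ask two questions.

Section \ref{S:notation} collects notation and may be consulted when needed.

\section{The formal systems}\label{S:systems}

\subsection{The basic axioms}
$\RCA$ is the usual classical base theory, see \cite{simpson}. Adding Weak K\"onig's Lemma gives $\WKL$. The scheme of $\Sigma^0_2$-induction is called $\IS$.

$\BIM$, \textit{Basic Intuitionistic Mathematics}, is the theory of \cite{veldman2014} and \cite{veldman2013}. It has intuitionistic logic, variables for numbers and for functions from $\omega$ to $\omega$, full induction, and axioms closing the functions under the recursive operations.

Lemma \ref{L:down} and the first four results of Section \ref{S:omt} are stated for both theories. Their proofs use only intuitionistic logic, $\Sigma^0_1$-induction and the recursive operations, so each proof may be read in either theory.

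\subsection{Possible further assumptions}

\subsubsection{Brouwer's Continuity Principle, $\mathbf{BCP}$:}
$$\forall\gamma\exists m[R(\gamma,m)]\rightarrow\forall\gamma\exists l\exists m\forall\delta[\overline\delta l=\overline\gamma l\rightarrow R(\delta,m)].$$

\subsubsection{Church's Thesis, $\mathbf{CT}$:}
$$\forall\gamma\exists e\forall n[\{e\}(n)=\gamma(n)].$$

\subsubsection{The Open Mapping Theorem, $\OMT$:}
\begin{quote}\textit{Every surjective operator is open.}\end{quote}
An \textit{operator} is a bounded linear map $T:X\rightarrow Y$ between separable Banach spaces, coded as in Subsection \ref{SS:banach}. It is \textit{surjective} if $\forall y\exists x[Tx=y]$, and \textit{open} if
$$\exists C\forall y[\|y\|\le 1\rightarrow\exists x[\|x\|\le C\;\wedge\;Tx=y]].$$
This is equivalent to saying that the images of open sets are open, see Subsection \ref{SS:opensets}. We write $\OMT(\ell^2)$ for the special case $X=Y=\ell^2$.

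\subsubsection{The strong negation of the Open Mapping Theorem, $\neg!\OMT$:}
\begin{quote}\textit{There exists a surjective operator from $\ell^2$ to $\ell^2$ that is not open.}\end{quote}
As in \cite{veldman2013}, the sign $\neg!$ is part of a name and not a connective.

\section{The contraposition of partial countable choice}\label{S:pc}

Let $E\subseteq\omega\times\omega$. We say that \textit{row $n$ of $E$ is full}, $Full_n(E)$, if $\forall k[(n,k)\in E]$. We say that $E$ is \textit{absorbing}, $Abs(E)$, if
$$\forall\gamma\exists m\forall n\ge m[(n,\gamma(n))\in E].$$

\subsection{} \textit{The $\mathbf{\Sigma}^0_1$-Axiom of Reverse Partial Countable Choice}, $\RPC$:
\begin{quote}\textit{For every enumerable $E$, $Abs(E)\rightarrow\exists m\forall n\ge m[Full_n(E)]$.}\end{quote}
Classically, this says that a $\Pi^0_1$ set that meets infinitely many rows has infinitely many points in common with the graph of some total function.

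\subsection{} \textit{Its strong negation}, $\neg!\RPC$:
\begin{quote}\textit{There exists an enumerable $E$ such that $Abs(E)\;\wedge\;\forall n[\neg Full_n(E)]$.}\end{quote}

\begin{theorem}\label{T:two}
\begin{enumerate}[\upshape (i)]
\item $\BIM+\mathbf{BCP}\vdash\RPC$.
\item $\BIM+\mathbf{CT}\vdash\neg!\RPC$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $E$ be absorbing. Apply $\mathbf{BCP}$ at the zero function. We obtain $l,m$ such that every $\delta$ beginning with $l$ zeros satisfies $\forall n\ge m[(n,\delta(n))\in E]$. If $n\ge\max(l,m)$, then $\delta(n)$ may be chosen at will, so row $n$ is full.

(ii) Put $(n,k)$ into $E$ if there is $e\le n$ such that $\{e\}(n)$ is defined and equal to $k$. If $e$ is an index of $\gamma$, then $(n,\gamma(n))\in E$ for all $n\ge e$. So $E$ is absorbing. Row $n$ cannot contain $n+2$ different elements, so it is not full.
\end{proof}

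We call $E$ \textit{downward closed} if $(n,t)\in E$ and $t'\le t$ imply $(n,t')\in E$.

\begin{lemma}\label{L:down}
$\BIM$ and $\RCA$ prove that, for each enumerable $E$, there is an enumerable, downward closed $E^\ast$ such that
$$(1)\; Abs(E)\rightarrow Abs(E^\ast)\quad\text{and}\quad(2)\;\forall n[Full_n(E^\ast)\rightarrow Full_n(E)].$$
\end{lemma}

\begin{proof}
Let $E[t]$ be the finite part of $E$ enumerated before stage $t$. Let $c(n,t)$ be the least $k$ such that $(n,k)\notin E[t]$, and define
$$E^\ast:=\{(n,t)\mid (n,c(n,t))\in E\}.$$
If $t'\le t$, then either $c(n,t')=c(n,t)$ or $(n,c(n,t'))\in E[t]$. So $E^\ast$ is downward closed.

(1) Given $\gamma$, apply $Abs(E)$ to the function $n\mapsto c(n,\gamma(n))$.

(2) Assume $Full_n(E^\ast)$. Then for each $t$ there is $t'$ with $c(n,t')>c(n,t)$. By $\Sigma^0_1$-induction, $\forall k\exists t[c(n,t)\ge k]$. Hence $Full_n(E)$.
\end{proof}

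\section{The Open Mapping Theorem}\label{S:omt}

\subsection{From an enumerable set to an operator}

\begin{lemma}\label{L:operator}
$\BIM$ and $\RCA$ prove that, for each enumerable $E$, there is an operator $T:\ell^2\rightarrow\ell^2$ such that
\begin{enumerate}[\upshape (1)]
\item if $Abs(E)$, then $T$ is surjective, and
\item if $T$ is open, then $\exists m\forall n\ge m[Full_n(E)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L:down}, we may assume that $E$ is downward closed. Let $Y:=\ell^2(\omega\times\omega)$, with unit vectors $e_{n,t}$, and let $V:=\ell^2(\omega)$, with unit vectors $f_j$. Define $D:Y\rightarrow Y$ and $S:V\rightarrow Y$ by
$$De_{n,t}:=2^{-n}e_{n,t},\qquad
Sf_j:=\begin{cases}e_{n,t}&\text{if $(n,t)\in E[j+1]\setminus E[j]$,}\\ 0&\text{if $E[j+1]=E[j]$.}\end{cases}$$
At most one pair enters $E$ at each stage, and the nonzero vectors $Sf_j$ are orthonormal. So $D$ and $S$ are operators with bound $1$. Define $T:Y\oplus V\rightarrow Y$ by
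$$T(u,v):=Du+Sv.$$
After renumbering the unit vectors, $T$ is an operator from $\ell^2$ to $\ell^2$.

\smallskip
(1) Assume $Abs(E)$, and let $y$ in $Y$ be given. For each $n$, the code of $y$ provides a finitely supported vector within $4^{-n}$ of $y$. Let $\gamma(n)$ be a bound for the second coordinates of the pairs in its support. Find $m$ such that $(n,\gamma(n))\in E$ for all $n\ge m$, and define
$$P:=\{(n,t)\mid n\ge m\;\wedge\;t\le\gamma(n)\}.$$
The set $P$ is decidable, and $P\subseteq E$ because $E$ is downward closed.

For $(n,t)$ in $P$, search for the stage $j(n,t)$ at which it enters $E$. The assignment $e_{n,t}\mapsto f_{j(n,t)}$ defines an isometry on the vectors supported by $P$. Let $v$ be the image of $y{\upharpoonright}P$ under this isometry. Then $Sv=y{\upharpoonright}P$.

Let $y_n$ be the restriction of $y$ to the pairs in row $n$ that are not in $P$. By the choice of $\gamma$, we have $\|y_n\|\le4^{-n}$ for $n\ge m$. So $u:=\sum_n2^ny_n$ exists, and $Du=y-y{\upharpoonright}P$. Hence $T(u,v)=y$.

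\smallskip
(2) Assume that $T$ is open with constant $C$. Take any $n$ with $2^n>C$, and any $t$. Find $(u,v)$ of norm at most $C$ such that $Du+Sv=e_{n,t}$. The coordinate of $Sv$ at $(n,t)$ is at least $1-2^{-n}C$, which is positive. So there is a finitely supported rational $v'$, close to $v$, such that the coordinate of $Sv'$ at $(n,t)$ is positive. One of the finitely many $j$ in the support of $v'$ then satisfies $Sf_j=e_{n,t}$. Hence $(n,t)\in E$.
\end{proof}

\subsection{From an operator to enumerable sets}\label{SS:near}
Let $T:X\rightarrow Y$ be an operator, and let $A$ be the set of the rational vectors of $X$. For positive rationals $r,\varepsilon$, we call $y$ in $Y$ \textit{$(r,\varepsilon)$-near} if
$$\exists a\in A[\|a\|<r\;\wedge\;\|Ta-y\|<\varepsilon].$$
This is a $\Sigma^0_1$ condition. Let $w_0,w_1,\ldots$ enumerate the rational vectors of $Y$ of norm less than $1$.

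The next Lemma is the familiar argument of Banach and Schauder.

\begin{lemma}\label{L:successive}
$\BIM$ and $\RCA$ prove that, if every $w_k$ is $(r,\frac14)$-near, then $T$ is open.
\end{lemma}

\begin{proof}
Every vector of norm at most $1$ is within $\frac14$ of some $w_k$, and so is $(r,\frac12)$-near. Let $\|y\|\le1$. Search successively for $a_0,a_1,\ldots$ in $A$ such that
$$\|a_i\|<2^{-i}r\quad\text{and}\quad\|y-T(a_0+\cdots+a_i)\|<2^{-i-1}.$$
If the searches before the $i$-th succeed, then $2^i\bigl(y-\sum_{j<i}Ta_j\bigr)$ has norm at most $1$, so the $i$-th search succeeds too. By $\Sigma^0_1$-induction, they all succeed. The vector $x:=\sum_ia_i$ satisfies $\|x\|\le2r$ and $Tx=y$.
\end{proof}

Define $r_n:=2(n+1)16^n$. The following proof combines two known devices. The first is a gliding hump with a binary choice at each step, compare \cite{sokal}. The second resembles a step in \cite[Section 5]{veldman2013}: one takes the second option exactly when the first is seen to lie in the given set.

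\begin{lemma}\label{L:hump}
$\BIM$ and $\RCA$ prove that, for each sequence $z_0,z_1,\ldots$ of vectors of $Y$ of norm at most $1$, there is an enumerable $E$ such that
\begin{enumerate}[\upshape (1)]
\item if $T$ is surjective, then $Abs(E)$, and
\item for each $n$, if $Full_n(E)$, then $z_n$ is $(r_n,\frac14)$-near.
\end{enumerate}
\end{lemma}

\begin{proof}
For each binary sequence $s$ of length $n+1$, define
$$p_s:=\sum_{i\le n}s(i)16^{-i}z_i,$$
and put $s$ into $U$ if $p_s$ is $(n+1,\frac18 16^{-n})$-near. The set $U$ is enumerable.

If $s$ has length $n$, then $z_n=16^n(p_{s\ast\langle1\rangle}-p_{s\ast\langle0\rangle})$. Subtracting witnesses, we find:
\begin{quote}
$(\ast)$ if $s$ has length $n$ and both $s\ast\langle0\rangle$ and $s\ast\langle1\rangle$ are in $U$, then $z_n$ is $(r_n,\frac14)$-near.
\end{quote}
Put $(n,t)$ into $E$ if \textit{either} $z_n$ is $(r_n,\frac14)$-near \textit{or} some sequence of length $n+1$ belongs to $U\setminus U[t]$. The set $E$ is enumerable.

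\smallskip
(1) Assume that $T$ is surjective, and let $\gamma$ be given. Define a binary sequence $\delta$ by recursion:
$$\delta(n)=1\;\leftrightarrow\;\overline\delta n\ast\langle0\rangle\in U[\gamma(n)].$$
Define $y:=\sum_i\delta(i)16^{-i}z_i$. For each $n$,
$$\|y-p_{\overline\delta(n+1)}\|\le\tfrac1{15}16^{-n}.$$
Find $x$ and $m$ such that $Tx=y$ and $\|x\|<m$.

Let $n\ge m$. A rational vector $a$ close enough to $x$ satisfies $\|a\|<n+1$ and $\|Ta-y\|<(\frac18-\frac1{15})16^{-n}$. So $\overline\delta(n+1)\in U$. There are two cases.

\textit{Case (a)}. $\delta(n)=1$. Then both $\overline\delta n\ast\langle0\rangle$ and $\overline\delta n\ast\langle1\rangle$ are in $U$, and $(\ast)$ applies.

\textit{Case (b)}. $\delta(n)=0$. Then $\overline\delta(n+1)\in U\setminus U[\gamma(n)]$.

In each case $(n,\gamma(n))\in E$. So $E$ is absorbing.

\smallskip
(2) Assume $Full_n(E)$. We claim that, for each $i$, either $z_n$ is $(r_n,\frac14)$-near or some $U[t]$ contains at least $i$ sequences of length $n+1$. This is a $\Sigma^0_1$ statement about $i$, and it is trivial for $i=0$. To pass from $i$ to $i+1$, given such a $t$, use $(n,t)\in E$. So the claim holds by induction. For $i=2^{n+1}+1$, the second alternative is impossible.
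\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{T:main}
$\BIM$ and $\RCA$ prove $\RPC\leftrightarrow\OMT\leftrightarrow\OMT(\ell^2)$.
\end{theorem}

\begin{proof}
Assume $\RPC$, and let $T:X\rightarrow Y$ be surjective. We use $\RPC$ twice. Consider the enumerable set
$$F:=\{(n,k)\mid w_k\text{ is $(r_n,\tfrac14)$-near}\}.$$
Let $\gamma$ be given, and apply Lemma \ref{L:hump} to the vectors $z_n:=w_{\gamma(n)}$. The resulting set $E$ is absorbing. By $\RPC$, almost all of its rows are full. So $(n,\gamma(n))\in F$ for almost all $n$.

As $\gamma$ was arbitrary, $F$ is absorbing. By $\RPC$, some row of $F$ is full. By Lemma \ref{L:successive}, $T$ is open. This proves $\OMT$.

$\OMT(\ell^2)$ is a special case of $\OMT$, and it implies $\RPC$ by Lemma \ref{L:operator}.
\end{proof}

\begin{theorem}\label{T:neg}
$\BIM\vdash\neg!\RPC\rightarrow\neg!\OMT$, and $\BIM+\mathbf{CT}\vdash\neg!\OMT$.
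\end{theorem}

\begin{proof}
Apply Lemma \ref{L:operator} and Theorem \ref{T:two}(ii).
\end{proof}

So $\OMT$ holds in intuitionistic analysis, by Theorem \ref{T:two}(i), and is refutable in constructive recursive mathematics. The latter satisfies countable choice, Markov's Principle and Ishihara's boundedness principle BD-N, see \cite{ishihara92}. These three together therefore do not suffice for a constructive proof of $\OMT$.

\section{The $\omega$-models of the Open Mapping Theorem}\label{S:models}

From now on we argue classically. A function $g$ \textit{escapes} $f$ if $g(n)>f(n)$ for infinitely many $n$.

\begin{theorem}\label{T:models}
The following are equivalent for an $\omega$-model $M$ of $\RCA$.
\begin{enumerate}[\upshape (i)]
\item $M\models\OMT$.
\item For each $Z$ in $M$ and each $f\le_TZ'$, some function in $M$ escapes $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{T:main}, we may replace $\OMT$ by $\RPC$.

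(i) $\Rightarrow$ (ii). By the Limit Lemma, $f(n)=\lim_sh(n,s)$ for some $h\le_TZ$. No row of $E:=\{(n,k)\mid\exists s[k\le h(n,s)]\}$ is full. So there is $\gamma$ in $M$ such that $(n,\gamma(n))\notin E$ for infinitely many $n$. This $\gamma$ escapes $f$.

(ii) $\Rightarrow$ (i). Let $E$ be enumerable in some $Z$ in $M$, and suppose that infinitely many rows of $E$ are not full. The same then holds for the set $E^\ast$ of Lemma \ref{L:down}. Using $Z'$, find for each $m$ a pair $(n_m,f(m))\notin E^\ast$ with $n_m\ge m$. Let $\gamma$ in $M$ escape $f$; we may take $\gamma$ nondecreasing. Whenever $\gamma(m)>f(m)$, we have $\gamma(n_m)>f(m)$, and so $(n_m,\gamma(n_m))\notin E^\ast$. Thus $E^\ast$ is not absorbing in $M$, and neither is $E$.
\end{proof}

\begin{corollary}\label{C:models}
\begin{enumerate}[\upshape (i)]
\item For each $Z$, $\OMT(\ell^2)$ fails in the $\omega$-model of the $Z$-computable sets.
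\item $\WKL\nvdash\OMT(\ell^2)$.
\item $\RCA+\OMT$ does not prove Weak K\"onig's Lemma.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $f^Z(n)$ be the largest of the values $\{e\}^Z(n)$ with $e\le n$ that are defined, or $0$ if there are none. Then $f^Z\le_TZ'$, and no $Z$-computable function escapes $f^Z$.

(ii) By the Hyperimmune-Free Basis Theorem \cite{jockuschsoare}, there is a completion $Z$ of Peano arithmetic such that every $Z$-computable function is bounded by a computable function. There is an $\omega$-model of $\WKL$ all of whose members are computable from $Z$, see \cite{scott}. No function in this model escapes $f^\emptyset$.

(iii) Fix an infinite computable binary tree with no computable path. The oracles that compute a path form a meagre class, see \cite{jockuschsoare}. So there is a sequence $g_0,g_1,\ldots$ of functions whose join computes no path, and such that each $g_i$ escapes every function computable from $(\bigoplus_{j<i}g_j)'$. Indeed, both conditions hold for comeagre many sequences. The sets computable from finitely many of the $g_i$ form the required model.
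\end{proof}

These models satisfy full induction, and the one in (ii) satisfies the Fan Theorem for decidable bars. So, unlike the strong negations studied in \cite{veldman2013}, $\neg!\OMT$ is consistent over $\BIM$ with that theorem.

\section{The Baire Category Theorem}\label{S:baire}

\subsection{} \textit{The second Baire Category Theorem}, $\BCT$, see \cite{brownsimpson}:
\begin{quote}\textit{Let $(x_{i,j})_{i,j}$ be points of a complete separable metric space. Suppose that, for each $i$, every ball includes a ball containing none of the points $x_{i,0},x_{i,1},\ldots$. Then every ball has a point that, for each $i$, lies outside the closure of $\{x_{i,j}\mid j\in\omega\}$.}\end{quote}

\subsection{} \textit{The principle of $\mathbf{\Pi}^0_1$-genericity}, $\PG$, see \cite{hss}:
\begin{quote}\textit{Let $D_0,D_1,\ldots$ be uniformly $\Pi^0_1$ dense sets of finite binary sequences. Then some infinite binary sequence has an initial part in each $D_i$.}\end{quote}

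\subsection{} \textit{The Atomic Model Theorem}, $\mathbf{AMT}$, see \cite{hss}:
\begin{quote}\textit{Every countable complete atomic theory has an atomic model.}\end{quote}

\smallskip
We first pass from countable choice to dependent choice. Waiting arguments of this kind are standard in the study of the escape property, compare \cite{chks}.

\begin{lemma}\label{L:dependent}
$\RCA+\IS+\RPC$ proves the following. If $U$ is an enumerable set of finite sequences of numbers and $\forall s\exists k[s\ast\langle k\rangle\notin U]$, then there is $\beta$ such that $\overline\beta n\notin U$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $d(s,t):=s\ast\langle k\rangle$, where $k$ is least such that $s\ast\langle k\rangle\notin U[t]$. For each $s$ there is $t$ with $d(s,t)\notin U$, and then $d(s,t')=d(s,t)$ for all $t'\ge t$. Define
$$E:=\{(n,t)\mid\exists s\le n[d(s,t)\in U]\}.$$
This set is downward closed. By $\Sigma^0_2$-bounding, which follows from $\IS$, none of its rows is full. So there is $\gamma$ with $(n,\gamma(n))\notin E$ for infinitely many $n$, and we may take $\gamma$ nondecreasing.

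Define $s_0:=\langle\;\rangle$. Define $s_{n+1}:=d(s_n,\gamma(n))$ if the code of this sequence is at most $n+1$, and $s_{n+1}:=s_n$ otherwise. Then $s_n\le n$ for all $n$.

Suppose $(n,\gamma(n))\notin E$, and let $s:=d(s_n,\gamma(n))$. Then $s\notin U$, and $d(s_n,\gamma(i))=s$ for all $i\ge n$. So the sequence $s_n,s_{n+1},\ldots$ changes its value at some step, and its first new value is $s$.

As there are infinitely many such $n$, the $s_n$ build an infinite sequence $\beta$ with infinitely many initial parts outside $U$.
\end{proof}

\begin{theorem}\label{T:baire}
$\RCA+\IS\vdash\OMT\leftrightarrow\BCT\leftrightarrow\PG\leftrightarrow\mathbf{AMT}$.
\end{theorem}

\begin{proof}
$\OMT\rightarrow\BCT$. By Theorem \ref{T:main}, Lemma \ref{L:dependent} is available. Say that the rational ball $B(a',\rho')$ is \textit{well inside} $B(a,\rho)$ if $dist(a,a')+\rho'<\rho$ and $\rho'\le\rho/2$. Let $B_{\langle\;\rangle}$ be a given rational ball. For each $s$, let $B_{s\ast\langle0\rangle},B_{s\ast\langle1\rangle},\ldots$ enumerate the rational balls well inside $B_s$. Put $s$ into $U$ if $B_s$ contains some $x_{i,j}$ with $i<length(s)$.

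By $\Sigma^0_2$-induction on $l$, each $B_s$ has a ball well inside it that contains no $x_{i,j}$ with $i<l$. So Lemma \ref{L:dependent} applies and gives $\beta$. The centres of the balls $B_{\overline\beta n}$ converge to a point that lies in all of these balls. This point is as required.

\smallskip
$\BCT\rightarrow\OMT$. Let $T:X\rightarrow Y$ be surjective. Every vector of $Y$ lies in the closure of one of the enumerable sets $\{Ta\mid a\in A\wedge\|a\|<i+1\}$. By $\BCT$, one of these sets, say the $i$-th, is dense in some rational ball $B(p,2\rho)$. For each $k$, both $p$ and $p+\rho w_k$ are then $(i+1,\frac\rho8)$-near. So $w_k$ is $(2(i+1)/\rho,\frac14)$-near. Apply Lemma \ref{L:successive}.

\smallskip
$\OMT\rightarrow\PG$. Repeat the first argument with finite binary sequences $B_s$, letting the $B_{s\ast\langle k\rangle}$ enumerate the proper extensions of $B_s$. Put $s$ into $U$ if, for some $i<length(s)$, no initial part of $B_s$ is in $D_i$.

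\smallskip
$\PG\rightarrow\OMT$. We prove $\RPC$. Suppose that infinitely many rows of the enumerable set $E$ are not full. Let $D_m$ consist of the sequences $0^{k_0}1\cdots0^{k_n}1$ with $n\ge m$ and $(n,k_n)\notin E$. These sets are dense and uniformly $\Pi^0_1$. A sequence meeting all of them has the form $0^{\gamma(0)}10^{\gamma(1)}1\cdots$, and $\gamma$ shows that $E$ is not absorbing.

\smallskip
Finally, $\PG\rightarrow\mathbf{AMT}$ is proved in \cite{hss}. The converse over $\RCA+\IS$ is due to C.J.~Conidis, see \cite{conidis} and \cite{hss}.
\end{proof}

\section{Bijective operators}\label{S:imt}

\subsection{} \textit{The Inverse Mapping Theorem}, $\IMT$:
\begin{quote}\textit{Every bijective operator is open.}\end{quote}

\subsection{} \textit{The Closed Graph Theorem}, $\CGT$:
\begin{quote}\textit{Let $G$ be the closed linear span of a sequence in $X\times Y$. If, for each $x$, there is exactly one $y$ with $(x,y)\in G$, then there is $C$ such that $\|y\|\le C\|x\|$ for all $(x,y)$ in $G$.}\end{quote}

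In $\RCA$, $\OMT$ implies $\IMT$. Also, $\IMT$ implies $\CGT$, by applying it to the projection of $G$ onto $X$.

One usually gets back from $\IMT$ to $\OMT$ by dividing out the kernel. The quotient norm, however, need not exist in $\RCA$. We now show that no other argument can replace this step. The reader may compare Ishihara's theorem \cite{ishihara94}. Here we do not assume that preimages can be found uniformly, and we use a priority argument instead.

\begin{theorem}\label{T:imt}
For each $Z$, $\IMT$ holds in the $\omega$-model of the $Z$-computable sets.
\end{theorem}

\begin{proof}
In this proof, `computable' means computable from $Z$. Let $T:X\rightarrow Y$ be a computable operator, with rational bound $L$, that is a bijection between the computable vectors of $X$ and those of $Y$. It suffices to find $C$ such that $\|a\|\le C\|Ta\|$ for all $a$ in the set $A$ of the rational vectors of $X$.

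Suppose there is no such $C$. By scaling, we obtain:
\begin{quote}
$(\ast)$ for all positive rationals $\rho,\eta$, one can find by search $a$ in $A$ such that $\rho<\|a\|<2\rho$ and $\|Ta\|<\eta$.
\end{quote}
We will construct a computable sequence $x_0,x_1,\ldots$ in $A$ such that $\|Tx_{s+1}-Tx_s\|<2^{-s-1}$. Then $y:=\lim_sTx_s$ is computable, and $\|y-Tx_s\|\le2^{-s}$. We will show that $y$ has two different computable preimages.

\smallskip
Let $\xi_0,\xi_1,\ldots$ be a standard list of the partial computable functions from $\omega$ to $A$. For $l\le s$, call $e$ \textit{confirmed up to $l$ at stage $s$} if $s$ steps of computation suffice to verify that $\xi_e(0),\ldots,\xi_e(l)$ are defined and that, for all $i\le j\le l$,
$$\|\xi_e(i)-\xi_e(j)\|<2^{-i}\quad\text{and}\quad\|T\xi_e(i)-Tx_i\|<(L+2)2^{-i}.$$

Each index $e$ has a \textit{level} $k_e$, initially $0$. Define $x_0:=0$. At stage $s$, look for the least $e\le s$ that is confirmed up to $k_e+q$, where $q$ is the number of times that $e$ has acted before. If there is none, define $x_{s+1}:=x_s$. Otherwise $e$ \textit{acts}, in two steps.
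\begin{enumerate}
\item If $e$ has acted before with its present level, define $x_{s+1}:=x_s$. If not, $e$ \textit{moves}. Use $(\ast)$ to find $a$ such that
$$6\cdot2^{-k_e}<\|a\|<12\cdot2^{-k_e}\quad\text{and}\quad\|Ta\|<2^{-s-1}.$$
At least one of $x_s$ and $x_s+a$ is at distance more than $3\cdot2^{-k_e}$ from $\xi_e(k_e)$. Find such a one by search, and call it $x_{s+1}$.
\item For each $i>e$, increase $k_i$ by $s+k_e+i+5$.
\end{enumerate}
This completes the construction.

\smallskip
The vector $y$ has a computable preimage. An index of a sufficiently fast sequence converging to this preimage is, for each $l$, eventually confirmed up to $l$. Let $e$ be the least index that, for each $l$, is eventually confirmed up to $l$. Then $\xi_e$ is total and converges to a computable vector $\xi$. We have $T\xi=y$, and $\|\xi-\xi_e(i)\|\le2^{-i}$ for all $i$.

The indices below $e$ act only finitely often. So $k_e$ reaches a final value $k$, and $e$ acts infinitely often. Let $s_0$ be the stage at which $e$ moves with level $k$. After $s_0$, no index below $e$ acts, since that would change $k_e$. So only indices above $e$ move after $s_0$.

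Let $s\ge s_0$ be a stage at which $e$ acts. After this stage, each $i>e$ has level at least $s+k+i+5$, and it moves at most once with any given level. So, for all $t>s$,
$$\|x_t-x_{s+1}\|\le\sum_{i>e}\;\sum_{l\ge s+k+i+5}12\cdot2^{-l}<2^{-s-k}.$$
The stages at which $e$ acts form an infinite computable set. Hence $x:=\lim_tx_t$ exists and is computable, and $Tx=y$.

Taking $s=s_0$, we find $\|x-x_{s_0+1}\|\le2^{-k}$. Also $\|x_{s_0+1}-\xi_e(k)\|>3\cdot2^{-k}$ and $\|\xi-\xi_e(k)\|\le2^{-k}$. So $\|x-\xi\|>2^{-k}$, although $Tx=T\xi$. This contradicts the injectivity of $T$ on the computable vectors.
\end{proof}

\begin{corollary}\label{C:imt}
$\RCA+\IMT+\CGT\nvdash\OMT(\ell^2)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:imt} and Corollary \ref{C:models}(i) with $Z=\emptyset$.
\end{proof}

\section{What remains open?}\label{S:open}

\subsection{Bijective operators}
We do not know whether $\RCA$ proves $\IMT$ or $\CGT$. The proof of Theorem \ref{T:imt} uses an effective list containing all possible preimages, and an arbitrary model need not have one. An $\omega$-model refuting $\IMT$ could have no greatest Turing degree, and it would have to violate condition (ii) of Theorem \ref{T:models}.

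\subsection{Induction}
Theorem \ref{T:main} needs only $\Sigma^0_1$-induction, whereas Theorem \ref{T:baire} uses $\IS$. We do not know whether $\OMT$ and $\mathbf{AMT}$ are equivalent in $\RCA$ itself.

\section{Notation and conventions}\label{S:notation}

\subsection{Sequences}
The letters $\alpha,\beta,\gamma,\delta$ range over functions from $\omega$ to $\omega$. Pairs and finite sequences are identified with their codes, and the empty sequence $\langle\;\rangle$ has code $0$. We write $\overline\gamma n$ for $\langle\gamma(0),\ldots,\gamma(n-1)\rangle$, and $\ast$ for concatenation. `For almost all $n$' means $\exists m\forall n\ge m$. The $e$-th partial function computable from $Z$ is $\{e\}^Z$, and $Z'$ is the Turing jump of $Z$.

\subsection{Enumerable sets}
An \textit{enumerable} set $E$ is given by a function $\alpha$, with $E=\{p\mid\exists j[\alpha(j)=p+1]\}$. We define $E[t]:=\{p\mid\exists j<t[\alpha(j)=p+1]\}$. Every $\Sigma^0_1$ formula, parameters allowed, defines an enumerable set. Quantifiers over enumerable sets are quantifiers over $\alpha$; we do not assume that $E$ has a characteristic function. If it has one, $E$ is \textit{decidable}.

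\subsection{Banach spaces and operators}\label{SS:banach}
We follow \cite[Section II.10]{simpson}. A separable Banach space is given by a countable vector space $A$ over $\mathbb{Q}$ together with a seminorm, which is a sequence of real numbers. The elements of $A$ are the \textit{rational vectors}. A \textit{vector} is a sequence $a_0,a_1,\ldots$ in $A$ such that $\|a_i-a_j\|\le2^{-i}$ for $i\le j$. Two vectors are equal if their distance is $0$. A series of vectors has a sum whenever its terms are, from a given index on, bounded in norm by those of a convergent geometric series.

An operator $T:X\rightarrow Y$ is given by a $\mathbb{Q}$-linear map from the rational vectors of $X$ to the vectors of $Y$, together with a \textit{bound} $L$ such that $\|Ta\|\le L\|a\|$. It extends to all vectors by continuity.

The rational vectors of $\ell^2$ are the finitely supported rational sequences. For a vector $y$ and a decidable set $P$ of coordinates, $y{\upharpoonright}P$ is obtained by setting the other coordinates to $0$ in each approximation of $y$.

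\subsection{Open sets}\label{SS:opensets}
An open set is the union of an enumerable set of rational balls. Let $T$ be open with rational constant $C>0$. Then the image of $B(a,\rho)$ is the union of the balls $B\bigl(Ta',(\rho-\|a'-a\|)/C\bigr)$, for $a'$ rational and in $B(a,\rho)$. The rational balls formally included in these can be enumerated, uniformly in $a$ and $\rho$. So the image of an open set is an open set. Conversely, if the image of $B(0,1)$ includes a ball around $0$, then scaling gives a constant $C$.

\end{document}
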